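\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\gA}{\mathsf A}
\newcommand{\gP}{\mathsf P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Undecidability of maps between toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
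\maketitle

\begin{abstract}
Maps between toric varieties can be written down explicitly in Cox coordinates.
We prove that no algorithm decides whether they exist. For one fixed toric
fourfold $Z$, it is undecidable whether a given homomorphism $\Pic Y\to\Pic Z$,
with $Y$ a smooth projective toric variety, comes from a morphism. For one fixed
smooth quasiprojective toric variety $X$, it is undecidable whether $X$ embeds in
a given smooth toric variety, and whether it has a birational morphism to it.
In contrast, if the source is smooth and complete, the homomorphisms that come
from morphisms form a computable semilinear set.
\end{abstract}

\medskip
{\footnotesize\noindent\textbf{AMS Mathematical Subject Classification 2020:}
Primary: 14M25; Secondary: 03D35, 14E05, 14E25, 14Q20.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper shows that the morphisms between two toric varieties cannot be
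classified by an algorithm. We consider all morphisms of varieties, whether or
not they respect the torus actions.

A morphism $\varphi\colon X\to Y$ to a smooth toric variety is a list of sections
of line bundles on $X$, certain of which must have no common zero. This is Cox's
description \cite{cox}. It was extended to singular targets by Kajiwara
\cite{kajiwara}, to all rational maps of toric varieties by Brown and Buczy\'nski
\cite{BB}, and to Mori dream spaces in \cite{BK,HM}. Brown and Buczy\'nski propose
using these descriptions to classify the morphisms with a prescribed pullback
$\alpha\colon\Pic Y\to\Pic X$, and they do so in an example \cite[\S1.1.6]{BB}.
The first step in such a classification is to decide whether there is any
morphism at all.

The literature has several negative results of this kind for general varieties;
see Poonen \cite{poonen_aut,poonen_sampler}. The closest are those of Kanel-Belov
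and Chilikov \cite{KC} and Koll\'ar \cite{kollar}, who show that it is undecidable
whether one affine variety embeds in another. There a Diophantine problem is
written into the equations of the target. A toric variety has no coefficients to
write it into, and the neighbouring toric questions are decidable. For example,
isomorphic toric varieties have isomorphic fans \cite{berchtold}, and whether a
\emph{toric} morphism with pullback $\alpha$ exists is a question of integer linear
programming. For general projective varieties, Truong \cite{truong} and Yasuda
\cite{yasuda} give algorithms once the degree of the map is bounded.

Our main result, stated precisely as Theorems~\ref{thm:class} and
\ref{thm:embed}, is that each of the following questions about smooth
quasiprojective toric varieties is undecidable, even for a suitable fixed source.
\begin{description}
\item[Prescribed pullback:] is there a morphism $\varphi\colon X\to Y$ with
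$\varphi^*=\alpha$? Here $X$ can be taken of dimension $4$ and $Y$ projective.
\item[Embedding:] is there a closed embedding $X\hookrightarrow Y$?
\item[Birational morphism:] is there a birational morphism $X\to Y$?
\end{description}
The first and third become decidable for projective varieties
(Theorem~\ref{thm:complete}).

The introduction continues with three examples that show where the arithmetic
comes from, followed by the precise statements. Section~\ref{sect:class} builds
addition and multiplication of polynomials out of disjoint divisors on a
fourfold; the maps that arise there are far from toric.
Section~\ref{sect:rigid} goes in the opposite direction. It constructs pairs of
toric varieties between which every nonconstant morphism is monomial, with
exponents in a linear family of our choosing. Section~\ref{sect:embed} applies
this to embeddings and degrees, and Section~\ref{sect:complete} gives the
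algorithms for complete sources.

All varieties are defined over $\CC$, and $\NN$ includes $0$.

\subsection{Motivating examples}

\subsubsection{A Pell equation on a ruled surface}

Let $X=\Aff^1\times\PP^1$, with coordinates $x$ and $[z_0,z_1]$. For
$p,q\in\CC[x]$, consider the map to $\PP^1$ given by
\[
 (x,[z_0,z_1])\mapsto\bigl[(pz_0+qz_1)^2,\ z_1^2-(x^2-1)z_0^2\bigr].
\]
The two forms have no common zero exactly when $p^2-(x^2-1)q^2$ is a nonzero
constant. This holds whenever $p+q\sqrt{x^2-1}=(x+\sqrt{x^2-1})^k$ for an
integer $k$. All the resulting morphisms have the same pullback on Picard groups,
but their degrees in $x$ are unbounded. So fixing $\alpha$ need not leave a
finite problem.

\subsubsection{Equations from inequations}
\label{sect:inequations}

Cox's conditions only ever say that something is nonzero. Nevertheless they can
impose equations. Suppose that $u,v,w\in\CC[x]$ all vanish at $x=0$ and that
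$3+w-uv$ has no zero on $\Aff^1$. Then $3+w-uv$ is constant, so it equals its
value at $0$, and $w=uv$.

To use this we must force polynomials to vanish at $0$, which a single blow up
does. We must also force a section to have the shape $3+z_3-z_1z_2$, although
its coefficients are unknowns of the problem. We do that in
\S\ref{sect:arithmetic} by further disjointness conditions.

\subsubsection{Degrees of monomial maps}

The map $(x,y)\mapsto(x^{t_1}y^{2t_2},x^{t_2}y^{t_1})$ of $(\CC^*)^2$ has degree
$|t_1^2-2t_2^2|$. Finding the birational maps in this family is a Diophantine
problem, and larger families of matrices give arbitrary Diophantine problems.
This says nothing about tori, which have many other maps. The task is to add
boundary strata to the source and target so that the chosen family extends to
morphisms and no other nonconstant map does.

\subsection{Deciding the existence of maps}

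\subsubsection{Cox coordinates and Diophantine equations}

We use \cite{CLS} for standard toric geometry. A toric variety is given to an
algorithm by its fan. If $Y$ is smooth, each ray $\rho$ of its fan determines a
prime divisor $D_\rho$, and these generate $\Pic Y$, so a homomorphism
$\alpha\colon\Pic Y\to\Pic X$ is given by an integer matrix. We say $\alpha$ is
\textbf{realised} if $\alpha=\varphi^*$ for some morphism $\varphi\colon X\to Y$.
A \textbf{nonface} is a set of rays not contained in any cone. We quote three
theorems.

\begin{thm}[Cox \cite{cox}]\label{thm:cox}
Let $X$ be a variety and $Y$ a smooth toric variety. Then $\alpha$ is realised if
and only if there are sections $s_\rho\in H^0(X,\alpha(D_\rho))$ such that, for
every nonface $C$, the $s_\rho$ with $\rho\in C$ have no common zero.
\end{thm}

\begin{thm}[Davis, Putnam, Robinson, Matiyasevich \cite{mat}]\label{thm:dprm}
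For every recursively enumerable set $S\subset\NN$ there is a polynomial $U$ with
integer coefficients such that $k\in S$ if and only if $U(k,t_1,\dots,t_s)=0$ for
some $t_i\in\NN$.
\end{thm}

\begin{thm}[Denef \cite{denef}]\label{thm:denef}
No algorithm decides whether a given polynomial equation with coefficients in
$\ZZ[x]$ has a solution in $\CC[x]$.
\end{thm}

\subsubsection{The main results}

The first result concerns the classification problem of \cite{BB}.

\begin{thm}\label{thm:class}
Let $Z$ be the blow up of $\Aff^1\times(\PP^1)^3$ at a torus fixed point. Neither
of the following can be decided by an algorithm.
\begin{enumerate}
\item Given a smooth projective toric variety $Y$ and
$\alpha\colon\Pic Y\to\Pic Z$, is $\alpha$ realised by a morphism $Z\to Y$?
\item Given a smooth surjective toric morphism $Y\to Z$, does it have a section?
\end{enumerate}
\end{thm}

It is essential here that $Z$ has a nonconstant global function. If the source
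has none, then the spaces of sections in Theorem~\ref{thm:cox} are
finite dimensional, and elimination theory decides each $\alpha$ in turn. The
next two results show that this does not help once $\alpha$ is allowed to vary.

\begin{thm}\label{thm:embed}
There is a smooth quasiprojective toric variety $X$, with only constant global
functions, for which neither of the following can be decided by an algorithm.
\begin{enumerate}
\item Given a smooth quasiprojective toric variety $Y$, is there a birational
morphism $X\to Y$?
\item Given a smooth quasiprojective toric variety $Y$, is there a closed
embedding $X\hookrightarrow Y$?
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:degrees}
Let $S$ be any recursively enumerable set of squarefree positive integers. There
are smooth quasiprojective toric varieties $X$ and $Y$ of the same dimension such
that a squarefree integer is the degree of a dominant morphism $X\to Y$ if and
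only if it lies in $S$.
\end{thm}

Thus the set of degrees need not be computable even when both varieties are
fixed. Both theorems follow from Theorem~\ref{thm:rigid}, which lists all the
morphisms between the varieties concerned.

The last result is positive. A subset of a lattice is \textbf{semilinear} if it
is a finite union of translates of finitely generated submonoids.

\begin{thm}\label{thm:complete}
Let $X$ and $Y$ be smooth toric varieties, with $X$ complete. The realised
homomorphisms form a semilinear subset of $\Hom(\Pic Y,\Pic X)$, which can be
computed from the fans. If $Y$ is projective, then one can decide whether there
is a morphism $X\to Y$ that is nonconstant, one that is dominant, one that is
finite, or one that is generically finite of a given degree onto $Y$.
\end{thm}

\begin{rem}
We do not settle the embedding problem for complete sources, the existence of a
nonconstant morphism for arbitrary sources, or the analogue of
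Theorem~\ref{thm:class} for sources of dimension $2$ or $3$.
\end{rem}

\section{Maps with a prescribed pullback}
\label{sect:class}

We translate questions about sections on $Z$ into questions about maps in
\S\ref{sect:disjoint}, put Denef's theorem in a convenient form in
\S\ref{sect:systems}, and join the two in \S\ref{sect:arithmetic}.

Write $Z_0=\Aff^1\times(\PP^1)^3$, let $x$ be the coordinate on $\Aff^1$, and set
$R=\CC[x]$. Let $o\in Z_0$ be the point that is blown up, so $x(o)=0$, and let
$E\cong\PP^3$ be the exceptional divisor. The group $\Pic Z$ has basis
$H_1,H_2,H_3,E$, where $H_i$ is pulled back from the $i$th factor $\PP^1$.

\subsection{Disjointness problems}
\label{sect:disjoint}

\begin{defin}
A \textbf{disjointness problem} is a finite set $J$ of labels, a class
$\delta_j\in\Pic Z$ for each $j\in J$, and a collection of \textbf{forbidden}
subsets of $J$, each with at least two elements. A \textbf{solution} is a choice
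of sections $s_j\in H^0(Z,\delta_j)$ such that the sections in each forbidden set
have no common zero.
\end{defin}

\begin{prop}\label{prop:translate}
From a disjointness problem one can compute a smooth projective toric variety
$Y$, a homomorphism $\alpha\colon\Pic Y\to\Pic Z$ and a smooth surjective toric
morphism $Y^\circ\to Z$ for which the following are equivalent: the problem has
a solution; $\alpha$ is realised; $Y^\circ\to Z$ has a section.
\end{prop}

\begin{proof}
Let $Y^\circ$ be the total space of $\bigoplus_j\delta_j$ over $Z$ with, for each
forbidden set $C$, the subbundle on which the coordinates in $C$ vanish removed.
It is toric, it is smooth and surjective over $Z$, and its sections are the
solutions.

Let $\bar Z\supset Z$ be the blow up of $(\PP^1)^4$ at $o$, and extend each
$\delta_j$ to $\bar\delta_j\in\Pic\bar Z$. Let $Y_0$ be the projective completion
of the total space of $\bigoplus_j\bar\delta_j$. It is a smooth projective toric
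variety, with a divisor $D_\infty$ at infinity and coordinate divisors
$D_j\sim D_\infty+\bar\delta_j$. For each forbidden set $C$ in turn, blow up the
intersection of the strict transforms of the $D_j$ with $j\in C$, unless it is
empty. Each centre is an orbit closure, so the result $Y$ is again smooth,
projective and toric. It contains $Y^\circ$, and the strict transforms $D_j'$
with $j\in C$ have empty intersection for every $C$.

The group $\Pic Y$ is the direct sum of $\Pic\bar Z$ and the free group on the
pullback of $D_\infty$ and the exceptional divisors. Let $\alpha$ be restriction
to $Z$ on the first summand and zero on the second. Then $\alpha(D_j')=\delta_j$.
If $\varphi$ realises $\alpha$, the pullbacks of the equations of the $D_j'$ are a
solution. Conversely, a solution gives a morphism $Z\to Y^\circ\subset Y$ over
$\bar Z$. Its image misses $D_\infty$ and the exceptional divisors, so it
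realises $\alpha$.
\end{proof}

\subsection{Elementary systems}
\label{sect:systems}

\begin{defin}
An \textbf{elementary system} in unknowns $u_0,\dots,u_n$ is a finite list of
equations of the forms $u_k+u_l=u_m$ and $u_ku_l=u_m$. It is \textbf{soluble} if
it has a solution in the ideal $xR$ with $u_0=x$.
\end{defin}

\begin{lemma}\label{lem:elementary}
No algorithm decides whether an elementary system is soluble.
\end{lemma}

\begin{proof}
Let $P\in\ZZ[x,y_1,\dots,y_s]$, and let $b$ exceed its degree. Then
\[
 \tilde P=u_0^b\,P(u_0,\,u_1/u_0,\dots,u_s/u_0)
\]
is an integer polynomial without constant term. It has a zero in $xR$ with
$u_0=x$ if and only if $P=0$ has a solution in $R$. Write $\tilde P=P_+-P_-$,
where each $P_\pm$ is a sum of at least two nonconstant monomials with coefficient
$1$, repetitions allowed. Introduce an unknown for every partial product and
partial sum, using the same unknown for the two totals. All of these take values
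in $xR$. The resulting elementary system is soluble if and only if $P=0$ has a
solution in $R$, so Theorem~\ref{thm:denef} applies.
\end{proof}

\subsection{Arithmetic on the fourfold}
\label{sect:arithmetic}

Expressing sums and products by auxiliary figures goes back to von Staudt and is
the basis of Mn\"ev's theorem \cite{mnev}. The difference here is that we may
only forbid incidences, never require them.

A section of $H_i$ is a linear form on the $i$th factor with coefficients in $R$.
A section of $H_1+H_2+H_3$ is a trilinear form over $R$. A section of $H_i-E$ is
a linear form that vanishes at $o$, and we call such a section \textbf{marked}.

\begin{lemma}\label{lem:down}
Consider sections of these classes, at most three of which are marked. They have
a common zero on $Z$ if and only if the corresponding forms have a common zero on
$Z_0$.
\end{lemma}

\begin{proof}
Away from $o$ and $E$ there is nothing to prove. Marked forms vanish at $o$, and
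an unmarked section vanishes on all of $E$ or nowhere on $E$ according to whether
its form vanishes at $o$. Finally, the marked sections restrict to at most three
linear forms on $E\cong\PP^3$, and these always have a common zero.
\end{proof}

Fix an elementary system in $u_0,\dots,u_n$. We associate a disjointness problem
to it. For each $i=1,2,3$ there are labels $\infty_i$ and $1_i$ of class $H_i$,
and marked labels $0_i,u_{0,i},\dots,u_{n,i}$ of class $H_i-E$; we say these lie
on the $i$th factor. There are two more labels $\gA$ and $\gP$, of class
$H_1+H_2+H_3$. We abbreviate $u_{0,i}$ to $\xi_i$. If $q$ is $\gA$ or $\gP$ and
$p_i$ lies on the $i$th factor, we write $q[p_1,p_2,p_3]$ for the set
$\{q,p_1,p_2,p_3\}$, omitting the subscript that names the factor. The forbidden
sets are as follows.
\begin{itemize}
\item[(F1)] $\{0_i,1_i\}$, and $\{\infty_i,p\}$ for every other label $p$ on the
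$i$th factor.
\item[(F2)] $\{\xi_i,0_1,0_2,0_3\}$ for $i=1,2,3$.
\item[(F3)] $\gA[p_1,p_2,p_3]$ and $\gP[p_1,p_2,p_3]$ for all choices of
$p_i\in\{0_i,1_i\}$.
\item[(F4)] $\gA[\infty,\xi,0]$, $\gA[0,\infty,\xi]$, $\gA[\xi,0,\infty]$ and
$\gA[\infty,\xi,1]$.
\item[(F5)] $\gP[\infty,\infty,\xi]$, $\gP[\xi,0,\infty]$, $\gP[0,\xi,\infty]$,
$\gP[\xi,0,0]$ and $\gP[0,\xi,0]$.
\item[(F6)] $\gA[u_k,0,u_k]$ and $\gA[0,u_k,u_k]$ for every $k$;
$\gA[u_k,u_l,u_m]$ for each equation $u_k+u_l=u_m$; and $\gP[u_k,u_l,u_m]$ for
each equation $u_ku_l=u_m$.
\end{itemize}

\begin{prop}\label{prop:gates}
This disjointness problem has a solution if and only if the elementary system is
soluble.
\end{prop}

\begin{proof}
Suppose first that we have a solution, and denote each section by its label.
Lemma~\ref{lem:down} applies to every forbidden set except those in (F2).

\paragraph{Step 1: coordinates.}
Two linear forms on the same factor have no common zero on $Z_0$ exactly when
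their determinant lies in $R^*=\CC^*$. So by (F1), $0_i$ and $\infty_i$ are a
basis of the linear forms on the $i$th factor. Put $z_i=0_i/\infty_i$. Then
$x,z_1,z_2,z_3$ are local coordinates at $o$. By (F1) again, every label other
than $\infty_i$ on this factor is a nonzero constant times $(z_i-p)\infty_i$ for
some $p\in R$. We call $p$ its \emph{value} and denote it by the same symbol as
the label. The value of $0_i$ is $0$, that of $1_i$ is a nonzero constant, and
the values of marked labels lie in $xR$.

The sections in (F2) have a common zero outside $E$ if and only if $\xi_i$ has a
root other than $0$. On $E$ they restrict to $z_i-\xi_i'(0)x,z_1,z_2,z_3$. Hence
(F2) says precisely that $\xi_i$ is a nonzero constant times $x$.

\paragraph{Step 2: the shape of $\gA$ and $\gP$.}
Let $q$ be $\gA$ or $\gP$. Dividing by $\infty_1\infty_2\infty_3$, regard it as a
polynomial
\[
 q=q_0+q_1z_1+q_2z_2+q_3z_3+q_{12}z_1z_2+q_{13}z_1z_3+q_{23}z_2z_3
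   +q_{123}z_1z_2z_3
\]
over $R$. Three labels $p_1,p_2,p_3$ cut out a copy of $\Aff^1$ in $Z_0$. So
forbidding $q[p_1,p_2,p_3]$ says precisely that $q(p_1,p_2,p_3)\in\CC^*$, where
substituting $\infty$ for $z_i$ means taking the coefficient of $z_i$.

By (F3) and interpolation, all coefficients of $q$ are constants. For $q=\gA$,
condition (F4) says that
\[
 q_1+q_{12}\xi_2,\qquad q_2+q_{23}\xi_3,\qquad q_3+q_{13}\xi_1,\qquad
 q_1+q_{13}1_3+(q_{12}+q_{123}1_3)\xi_2
\]
are nonzero constants. Since the $\xi_i$ are not constant,
$\gA=a_0+a_1z_1+a_2z_2+a_3z_3$ with $a_1a_2a_3\ne0$. For $q=\gP$, condition (F5)
says that
\[
 q_{12}+q_{123}\xi_3,\qquad q_3+q_{13}\xi_1,\qquad q_3+q_{23}\xi_2,\qquad
 q_0+q_1\xi_1,\qquad q_0+q_2\xi_2
\]
are nonzero constants. So $\gP=b_0+b_{12}z_1z_2+b_3z_3$ with $b_{12}b_3\neq0$.

Replace $z_1,z_2,z_3$ by $-\kappa a_1z_1,-\kappa a_2z_2,\kappa a_3z_3$, where
$\kappa=-b_{12}a_3/(b_3a_1a_2)$, and rescale the values accordingly. Up to
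nonzero constant factors we now have
\[
 \gA=a+z_3-z_1-z_2\qquad\text{and}\qquad\gP=b+z_3-z_1z_2
\]
for some $a,b\in\CC$.

\paragraph{Step 3: the equations.}
Let $p_1,p_2,p_3$ be marked. If $\gA[p_1,p_2,p_3]$ is forbidden, then
$p_3-p_1-p_2$ is a constant in $xR$, so it is zero. If $\gP[p_1,p_2,p_3]$ is
forbidden, then $p_3=p_1p_2$ in the same way. Thus (F6) shows that
$u_{k,1}=u_{k,2}=u_{k,3}$ and that these common values satisfy the elementary
system. We have $u_0=cx$ with $c\ne0$, and substituting $x/c$ for $x$ shows that
the system is soluble.

\paragraph{Step 4: the converse.}
Suppose that $u_0=x,u_1,\dots,u_n\in xR$ solve the system. Take the standard
coordinates $z_i$ vanishing at $o$. Let $\infty_i,0_i,1_i,u_{k,i}$ be the forms
that vanish at $z_i=\infty,0,1,u_k$, and put
\[
 \gA=3+z_3-z_1-z_2\qquad\text{and}\qquad\gP=3+z_3-z_1z_2.
\]
Conditions (F1) and (F2) hold by Step 1. Each of the evaluations in (F3)--(F6)
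lies in $\{-1,1,2,3,4\}$, so the remaining conditions hold too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:translate} and \ref{prop:gates}, an algorithm for either
question would decide the solubility of elementary systems. This contradicts
Lemma~\ref{lem:elementary}.
\end{proof}

\section{Toric varieties with prescribed maps}
\label{sect:rigid}

In this section we construct a source $X$, and a target $Y$ for each linear family
of lattice maps, so that the family accounts for all nonconstant morphisms
$X\to Y$. The fan of $X$ is the cone over a complete bipartite graph. The fan of
$Y$ is obtained from it by replacing each ray with the cone spanned by its images
under the family.

Fix integers $d\ge2$ and $e\ge0$, and put
\[
 r=2d+1,\qquad L=(\ZZ^r)^d,\qquad N=L\oplus\ZZ^e,\qquad n=\rk N.
\]
Write elements of $N$ as $v=(v_0,\dots,v_{d-1},v')$, and set $\bar v=v_0\in\ZZ^r$.
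Define homomorphisms $p_0,\dots,p_{d-1}\colon N\to L$ by requiring that
$p(t)=\sum_at_ap_a$ be the map
\begin{equation}\label{eq:p}
 p(t)v=(t_0v_0,\ t_0v_1+t_1v_0,\ \dots,\ t_0v_{d-1}+t_{d-1}v_0).
\end{equation}

\begin{lemma}\label{lem:p}
The following hold after tensoring with any field.
\begin{enumerate}
\item If $t\ne0$, then $\rk p(t)\ge r$.
\item If $\bar v^1,\dots,\bar v^k$ are linearly independent, then so are the $kd$
vectors $p_av^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_a\ne0$, then $p(t)$ is injective on the first summand $\ZZ^r$, which gives
(i). For (ii), suppose $\sum_jp(t^j)v^j=0$. The first component of \eqref{eq:p}
gives $t^j_0=0$ for all $j$, and then the others give $t^j_a=0$.
\end{proof}

\subsection{The choice of rays}

Put $\lambda=\rk\Hom(N,L)$. Let $I=I_1\sqcup I_2$, where each of the two
\textbf{sides} $I_1$ and $I_2$ has $\nu=(2n+1)(\lambda+1)$ elements. An
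\textbf{edge} is a pair $(i,j)\in I_1\times I_2$.

\begin{prop}\label{prop:rays}
There are vectors $\rho_i\in N$, for $i\in I$, with the following properties.
\begin{itemize}
\item[\rm A.] \textbf{Spanning:} the vectors of each side generate $N_\RR$ as a
convex cone.
\item[\rm B.] \textbf{Convexity:} for every edge $(i,j)$ there is a linear form
$\ell$ on $L_\RR$ such that, for all $a$, we have $\ell(p_a\rho_k)=1$ if
$k\in\{i,j\}$ and $\ell(p_a\rho_k)<1$ otherwise.
\item[\rm C.] \textbf{General position:} any $n$ of the $\rho_i$ are linearly
independent, and so are any four of the $\bar\rho_i$.
\item[\rm D.] \textbf{Rigidity:} let $\gamma\colon N_\RR\to L_\RR$ be a nonzero
linear map, and let $\pi\colon I\to I$ send the two sides into different sides.
If $\gamma\rho_i=p(t^i)\rho_{\pi(i)}$ for all $i$, with $t^i\in\RR^d$, then $\pi$
is the identity and the $t^i$ are all equal.
\item[\rm E.] \textbf{Smoothness:} for every edge $(i,j)$, the vectors
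$\bar\rho_i,\bar\rho_j$ are part of a basis of $\ZZ^r$.
\end{itemize}
\end{prop}

\begin{proof}
We show that A--D hold on a nonempty open cone in $(N_\RR)^I$, and then find a
lattice point of it that satisfies E.

\paragraph{Step 1: properties A and B.}
We start from Carath\'eodory's trigonometric moment curve. Choose distinct angles
$\theta_i$, equally spaced around the circle on each side. Put
\[
 \bar\rho_i=(\cos\theta_i,\sin\theta_i,\cos2\theta_i,\sin2\theta_i,0,\dots,0),
\]
and let the other components of $\rho_i$ be zero. For an edge $(i,j)$, the function
$f(\theta)=(1-\cos(\theta-\theta_i))(1-\cos(\theta-\theta_j))$ is a nonnegative
trigonometric polynomial of degree $2$. It vanishes only at $\theta_i$ and
$\theta_j$, and its constant term $c$ is positive. So there is a linear form on
$\RR^r$ whose value at $\bar\rho_k$ is $1-f(\theta_k)/c$. Its sum over the $d$
summands of $L_\RR$ is a form $\ell$ as in B.

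The $2d$ vectors $p_a\rho_i,p_a\rho_j$ are independent by Lemma~\ref{lem:p}, so B
persists under small perturbations of the $\rho_k$. The vectors of each side sum
to zero. Since $\nu>n$, we can perturb them so that they still sum to zero and
also span $N_\RR$ linearly. Then A holds, and it too is an open condition.

\paragraph{Step 2: two dimension counts.}
We work over $\CC$ in this step. Let $S\subset I$ have $\lambda+1$ elements. We
claim that each of the following conditions on $(\rho_i)\in(N_\CC)^I$ holds only
on a constructible set of dimension less than $n|I|$.
\begin{itemize}
\item[(a)] There are a linear map $\gamma\colon N_\CC\to L_\CC$, an injection
$\pi\colon S\to I\setminus S$ and $t^i\ne0$ such that
$\gamma\rho_i=p(t^i)\rho_{\pi(i)}$ for all $i\in S$.
\item[(b)] There are a linear map $\gamma$, not of the form $p(t)$, and $t^i$ such
that $\gamma\rho_i=p(t^i)\rho_i$ for all $i\in S$.
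\end{itemize}
For (a), choose $\pi$, $\gamma$, the $t^i$ and the $\rho_k$ with $k\notin\pi(S)$.
By Lemma~\ref{lem:p}, each $\rho_{\pi(i)}$ then lies in an affine subspace of
dimension at most $n-r$. The total dimension is at most
$\lambda+n|I|-(r-d)(\lambda+1)<n|I|$.

For (b), fix $\gamma$ and let $K$ be the union of the kernels of $\gamma-p(t)$ over
all $t$. Those $t$ with $\rk(\gamma-p(t))>d$ contribute a set of dimension at most
$d+(n-d-1)=n-1$. There is at most one other $t$, because the difference of two
would have $\rk p(t-t')\le2d<r$, and its kernel is a proper subspace. So
$\dim K\le n-1$. (This is a form of Larson's principle that a space of operators
of large rank is reflexive \cite{larson}.) As $\rho_i\in K$ for $i\in S$, the total
dimension is at most $\lambda+n|I|-(\lambda+1)<n|I|$.

\paragraph{Step 3: property D.}
Suppose that C holds and that (a) and (b) fail for every $S$. Let $\gamma$, $\pi$
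and $t^i$ be as in D. Since $\gamma\neq0$, fewer than $n$ of the $t^i$ are zero.

Next, every fibre of $\pi$ has fewer than $n$ elements. Otherwise the image of
$\gamma$ lies in the span of the $p_a\rho_k$ for a single $k$. The vectors on the
side opposite to that fibre map into the spans for other indices, which meet this
one only in $0$ by C and Lemma~\ref{lem:p}. That would give $\gamma=0$.

Consider the indices with $t^i\ne0$ and $\pi(i)\neq i$. Select them one at a time,
and on selecting $i$ discard $\pi^{-1}(\pi(i))$, $\pi^{-1}(i)$ and $\pi(i)$, which
is fewer than $2n$ indices. If there were $2n(\lambda+1)$ to start with, we would
obtain a set $S$ as in (a). Hence $\pi$ has at least
$2\nu-n-2n(\lambda+1)\ge\lambda+1$ fixed points. Since (b) fails, $\gamma=p(t)$
for some $t\ne0$. Now $p(t)\rho_i=p(t^i)\rho_{\pi(i)}$ for all $i$, and
Lemma~\ref{lem:p} gives $\pi(i)=i$ and $t^i=t$.

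\paragraph{Step 4: property E.}
Properties A--D are unchanged by multiplying all the $\rho_i$ by one positive
number. So by the previous steps they hold on a nonempty open cone $\Omega$. Let
$e_1,e_2$ be the first two basis vectors of $\ZZ^r\subset N$. Choose a lattice
point $(\rho_i^0)\in\Omega$ such that $\bar\rho_i^0,\bar\rho_j^0,e_1,e_2$ are
linearly independent for every edge. They remain so modulo all but finitely many
primes. Let $k$ be a large multiple of the exceptional primes, and put
\[
 \rho_i=k\rho_i^0+e_\epsilon\qquad\text{for }i\in I_\epsilon.
\]
Then $(\rho_i)\in\Omega$. For each edge, $\bar\rho_i$ and $\bar\rho_j$ reduce to
$e_1$ and $e_2$ modulo an exceptional prime, and they are independent modulo any
other prime. This is E.
\end{proof}

\subsection{The source and the targets}

Fix vectors $\rho_i$ as in Proposition~\ref{prop:rays}.

\begin{defin}\label{def:XY}
Let $X$ be the toric variety with lattice $N$ whose maximal cones are
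$\tau_{ij}=\langle\rho_i,\rho_j\rangle$, one for each edge.

Given a lattice $N''$ and homomorphisms $h_0,\dots,h_{d-1}\colon N\to N''$, put
$g_a=(p_a,h_a)\colon N\to N'=L\oplus N''$ and $g(t)=\sum_at_ag_a$. Let $Y_h$ be the
toric variety with lattice $N'$ whose maximal cones are
\[
 \sigma_{ij}=\langle g_a\rho_i,\ g_a\rho_j : 0\le a<d\rangle,
\]
one for each edge.
\end{defin}

The variety $X$ depends on $d$ and $e$ and our choice of rays, but not on $h$.

\begin{lemma}
The varieties $X$ and $Y_h$ are well defined, smooth and quasiprojective, and
$H^0(X,\cO_X)=\CC$.
\end{lemma}

\begin{proof}
By C and Lemma~\ref{lem:p}, the generators of any two cones $\sigma_{ij}$ together
form a linearly independent set. So the cones meet in common faces and define a
fan. By E and Lemma~\ref{lem:p} over the prime fields, the generators of each cone
are part of a basis of $N'$, so $Y_h$ is smooth.

Let $D$ be the sum of the invariant prime divisors of $Y_h$. The form $\ell$ in B
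can be taken rational, and we regard it as a form on $N'_\QQ$. For suitable $k>0$,
the Cox monomial with exponents $k(1-\ell(g_a\rho_m))$ is a section of $kD$ whose
nonvanishing locus is the affine chart of $\sigma_{ij}$. These charts cover $Y_h$,
so $D$ is ample.

The same arguments apply to $X$, using $\ell\circ p_0$. Its global functions are
constant by A.
\end{proof}

For $t\in\NN^d$ we have $g(t)\tau_{ij}\subset\sigma_{ij}$, so $g(t)$ defines a toric
morphism $\varphi_t\colon X\to Y_h$.

\begin{thm}\label{thm:rigid}
The nonconstant morphisms $X\to Y_h$ are exactly the translates of the
$\varphi_t$, for $t\in\NN^d\setminus\{0\}$, by elements of the torus of $Y_h$.
\end{thm}

The point is that $X$ has very few disjoint divisors. We write $D_i\subset X$ for
the divisor of $\rho_i$, and say it lies on the same side as $i$.

\begin{lemma}\label{lem:meet}
If two prime divisors on $X$ are disjoint, then both are torus invariant and they
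lie on the same side.
\end{lemma}

\begin{proof}
Invariant divisors on different sides meet, because each edge spans a cone.

By A there are positive integers $c_i$ with $\sum_{i\in I_\epsilon}c_i\rho_i=0$ for
$\epsilon=1,2$. So there is a homomorphism $\Pic X\to\Pic(\PP^1\times\PP^1)$ sending
$D_i$ to $(c_i,0)$ for $i\in I_1$ and to $(0,c_i)$ for $i\in I_2$. By
Theorem~\ref{thm:cox} it is realised by a morphism
$\psi\colon\PP^1\times\PP^1\to X$: for the sections, take powers of pairwise
nonproportional linear forms on each factor.

Let $F$ be a prime divisor that is not invariant. On the torus it is defined by a
Laurent polynomial whose set $\Lambda$ of exponents has at least two elements, and
\[
 F\sim\sum_ia_iD_i,\qquad\text{where }a_i=-\min_{m\in\Lambda}\langle m,\rho_i\rangle.
\]
For any $m\in\Lambda$ and either side,
\[
 \sum_{i\in I_\epsilon}c_ia_i=\sum_{i\in I_\epsilon}c_i\bigl(a_i+\langle m,\rho_i\rangle\bigr)
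\]
is a sum of nonnegative terms. If it were zero, all $m\in\Lambda$ would agree on the
$\rho_i$ of that side, which span. So it is positive, and $\psi^*\cO(F)$ is ample.

It follows that $\psi^*\cO(F')$ is nef and nontrivial for every prime divisor $F'$,
invariant or not. Any section of it has a common zero with any section of
$\psi^*\cO(F)$. Hence $F$ meets $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The maps listed are nonconstant morphisms. Let $\varphi\colon X\to Y_h$ be any
nonconstant morphism. For $i\in I$, let $\Delta_i\subset Y_h$ be the union of the
divisors of the $d$ rays $g_a\rho_i$, and put $B_i=\varphi^{-1}(\Delta_i)$. The
$\Delta_i$ on one side are pairwise disjoint, and therefore so are the $B_i$. Call
a side \emph{active} if at least two of its $B_i$ are nonempty.

On an active side no $B_i$ is all of $X$, so each is a union of prime divisors.
By Lemma~\ref{lem:meet}, the components of all of them are invariant and lie on a
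single side of $X$.

\paragraph{Step 1: both sides are active.}
If neither is, then $\varphi(X)$ lies in the affine chart of some $\sigma_{ij}$,
and $\varphi$ is constant because $X$ has only constant functions.

Suppose that $I_1$ is active and $I_2$ is not. Choose $i\in I_1$ with
$B_i\ne\emptyset$, and $j\in I_2$ such that $B_k=\emptyset$ for all other
$k\in I_2$. There is a character $\chi^m$ of the torus of $Y_h$ with
$\langle m,g_a\rho_i\rangle=1$ and $\langle m,g_a\rho_j\rangle=0$ for all $a$. Then
$\varphi^*\chi^m$ is a nonzero rational function on $X$. It vanishes along $B_i$,
and its divisor is supported on $\bigcup_{k\in I_1}B_k$. That divisor is invariant,
so $\varphi^*\chi^m$ is a constant times a character of the torus of $X$. This
character has order zero along all the divisors of one side of $X$, so it is
trivial by A. This contradicts the vanishing along $B_i$. The same argument applies
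with the sides exchanged.

\paragraph{Step 2: $\varphi$ is monomial.}
Now every $B_i$ is a union of invariant divisors, so $\varphi$ sends the torus of
$X$ into that of $Y_h$. After a translation it is the toric morphism of some
nonzero $g\colon N\to N'$. The vector $g\rho_k$ lies in a cone of $Y_h$, and its
expression in the generators of that cone involves some $g_a\rho_i$ exactly when
$D_k\subset B_i$.

The components of the $B_i$ with $i\in I_1$ lie on one side of $X$, and so do
those with $i\in I_2$. If these were the same side, then $g$ would vanish on the
other, and so $g=0$. Hence they are different sides, and
\[
 g\rho_k=g(t^k)\rho_{\pi(k)}\qquad\text{for all }k\in I,
\]
where $t^k\in\NN^d$ and $\pi$ sends the two sides into different sides.

\paragraph{Step 3: $g$ lies in the family.}
Let $\gamma$ be the composite of $g$ with the projection to $L$, so that
$\gamma\rho_k=p(t^k)\rho_{\pi(k)}$. Some $t^k$ is nonzero, so $\gamma\ne0$ by
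Lemma~\ref{lem:p}. By D, the map $\pi$ is the identity and the $t^k$ have a common
value $t$. Thus $g$ and $g(t)$ agree on all the $\rho_k$, and $g=g(t)$.
\end{proof}

\section{Degrees and embeddings}
\label{sect:embed}

We now choose the maps $h_a$. The following lemma is the universality of the
determinant, due to Valiant \cite{valiant}.

\begin{lemma}\label{lem:valiant}
Every polynomial $Q$ with integer coefficients is, up to sign, the determinant of
a matrix whose entries are integer polynomials of degree at most $1$.
\end{lemma}

\begin{proof}
Join a source vertex to a sink vertex by one directed path for each term of $Q$,
the paths being otherwise disjoint. Label the arrows by integers and variables so
that the product along each path is its term. The weighted adjacency matrix $W$ is
nilpotent, and the entry of $(1-W)^{-1}=\sum_kW^k$ from the source to the sink is
$Q$. Since $\det(1-W)=1$, this entry is a cofactor of $1-W$.
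\end{proof}

Given $Q\in\ZZ[t_1,\dots,t_{d-1}]$, take such a matrix, make its entries linear
forms by using a new variable $t_0$, and add a diagonal block $(t_0)$. We obtain an
$e\times e$ matrix $B(t)$ of linear forms for which
\begin{equation}\label{eq:B}
 t_0\text{ divides }\det B(t)\qquad\text{and}\qquad
 |\det B(1,t_1,\dots,t_{d-1})|=|Q(t_1,\dots,t_{d-1})|.
\end{equation}
Let $X$ be the variety of Definition~\ref{def:XY} for these $d$ and $e$. Write
$v=(w,v')\in L\oplus\ZZ^e$. We use two targets, defined by the families
$h(t)=\sum_at_ah_a$ below:
\begin{align*}
 Y^{\mathrm{deg}}&: & h(t)v&=B(t)v'\in\ZZ^e,\\
 Y^{\mathrm{emb}}&: & h(t)v&=(t_0w,\dots,t_{d-1}w,\ B(t)v')\in L^d\oplus\ZZ^e.
\end{align*}

\subsection{Degrees of morphisms}

The varieties $X$ and $Y^{\mathrm{deg}}$ have the same dimension. By \eqref{eq:p},
\begin{equation}\label{eq:deg}
 |\det g(t)|=t_0^{rd}\,|\det B(t)|.
\end{equation}
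The morphism $\varphi_t$ is dominant when this number is nonzero, and then this
number is its degree. By Theorem~\ref{thm:rigid}, these are the degrees of all the
dominant morphisms $X\to Y^{\mathrm{deg}}$.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
By Theorem~\ref{thm:dprm} there is a polynomial $U(t_1,\dots,t_{d-1})$ such that $S$
is the set of first coordinates of its zeros in $\NN^{d-1}$. Take
$Q=t_1(1+U^2)^2$ and $Y=Y^{\mathrm{deg}}$. If \eqref{eq:deg} is positive and
squarefree, then $t_0=1$. So it equals $Q$, which forces $U=0$ and $Q=t_1\in S$.
Conversely, every element of $S$ arises in this way.
\end{proof}

\subsection{Closed embeddings}

\begin{prop}\label{prop:emb}
For $t\in\NN^d$, the morphism $\varphi_t\colon X\to Y^{\mathrm{emb}}$ is a closed
embedding if and only if $|\det B(t)|=1$.
\end{prop}

\begin{proof}
On the subtorus corresponding to $\ZZ^e\subset N$, the map $\varphi_t$ is the
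monomial map with matrix $B(t)$. So it is injective only if $|\det B(t)|=1$.

Conversely, suppose $|\det B(t)|=1$. Then $t_0=1$ by \eqref{eq:B}. Fix an edge
$(i,j)$. The vector $g(t)\rho_k$ lies in $\sigma_{ij}$ only for $k\in\{i,j\}$, so the
preimage of the chart of $\sigma_{ij}$ is the chart of $\tau_{ij}$. It remains to
show that every integral linear form $m$ that is nonnegative on $\tau_{ij}$ equals
$m'\circ g(t)$ for some integral $m'$ that is nonnegative on $\sigma_{ij}$.

We claim that the image under $g(t)$ of a basis of $N$, together with the
$g_a\rho_i$ and $g_a\rho_j$ for $a\ge1$, is part of a basis of $N'$. It is enough to
check independence modulo each prime. Suppose that
\[
 g(t)(w,v')+\sum_{a\ge1}\bigl(s_a\,g_a\rho_i+s_a'\,g_a\rho_j\bigr)=0.
\]
The first component in $L^d$ gives $w=0$. The remaining components in $L^d$ then give
$s_a\bar\rho_i+s_a'\bar\rho_j=0$, so $s_a=s_a'=0$ by E. Finally $B(t)v'=0$, so
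$v'=0$. This proves the claim.

We may therefore choose $m'$ with $m'\circ g(t)=m$ that vanishes on $g_a\rho_i$ and
$g_a\rho_j$ for all $a\ge1$. Since $t_0=1$, we get $m'(g_0\rho_k)=m(\rho_k)\ge0$ for
$k=i,j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $S\subset\NN$ be recursively enumerable but not computable, and let
$U(k,t_1,\dots,t_{d-1})$ be as in Theorem~\ref{thm:dprm}. Apply
Lemma~\ref{lem:valiant} once to $1+U^2$, treating $k$ as a variable, and then
substitute integers for $k$. This gives matrices $B_k(t)$ that satisfy
\eqref{eq:B} for $Q=1+U(k,t_1,\dots,t_{d-1})^2$ and whose size $e$ does not depend
on $k$. So one variety $X$ serves for all $k$, and the fans of the targets
$Y^{\mathrm{deg}}_k$ and $Y^{\mathrm{emb}}_k$ can be computed from $k$ and the fixed
rays of $X$.

For $t\in\NN^d$, we have $|\det B_k(t)|=1$ if and only if $t_0=1$ and
$U(k,t_1,\dots,t_{d-1})=0$. By Theorem~\ref{thm:rigid}, \eqref{eq:deg} and
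Proposition~\ref{prop:emb}, the following are therefore equivalent: $k\in S$; there
is a birational morphism $X\to Y^{\mathrm{deg}}_k$; there is a closed embedding
$X\hookrightarrow Y^{\mathrm{emb}}_k$. An algorithm for either question would
compute $S$.
\end{proof}

\section{Complete sources}
\label{sect:complete}

When the source is complete, having no common zero is an open condition on the
sections, so it is enough to test general ones. We show that this test can be
written in Presburger arithmetic, the first-order theory of $(\ZZ,+,<)$. That theory
is decidable, and the sets it defines are semilinear, effectively \cite{GS}.

We use the following standard criterion; see \cite[Theorem~1.1]{sturmfels}. Let
$A_1,\dots,A_k$ be finite nonempty subsets of a lattice, and let $W_j$ be the
rational span of the differences of elements of $A_j$. General Laurent polynomials
with these supports have a common zero in the torus if
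\begin{equation}\label{eq:bkk}
 \dim\sum_{j\in J}W_j\ge|J|\qquad\text{for every }J\subset\{1,\dots,k\},
\end{equation}
and have none otherwise.

Let $X$ be a smooth complete toric variety with Cox coordinates $x_1,\dots,x_m$ and
grading $\deg\colon\ZZ^m\to\Pic X$. For a cone $\tau$ of $X$ and $\delta\in\Pic X$, put
\[
 A_\tau(\delta)=\{u\in\NN^m : \deg u=\delta,\text{ and $u_i=0$ whenever the $i$th
 ray lies in }\tau\}.
\]
These are the exponents of the monomials of degree $\delta$ that do not vanish on
the orbit of $\tau$. Let $W_\tau(\delta)$ be the span of their differences.

\begin{lemma}\label{lem:graver}
The subspace $W_\tau(\delta)$ takes only finitely many values as $\delta$ varies. The
set of $\delta$ for which it takes a given value is defined by a Presburger formula
that can be computed from the fan.
\end{lemma}

\begin{proof}
Let $G$ be the Graver basis of the lattice $\ker(\deg)$. It is finite and
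computable, and every element of the lattice is a sum of elements of $G$ that lie in
a common closed orthant \cite{sturmfels_book}. Given $u,u'\in A_\tau(\delta)$, write
$u'-u$ in this way. For each summand $b$, the vector $u+b$ lies coordinatewise
between $u$ and $u'$, so it belongs to $A_\tau(\delta)$. Hence $W_\tau(\delta)$ is
spanned by those $b\in G$ for which there exists $u$ with both $u$ and $u+b$ in
$A_\tau(\delta)$. For each $b$, this is a Presburger condition on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Identify $\alpha$ with the tuple of classes $\delta_\rho=\alpha(D_\rho)$, which is
subject to linear equations. Since $X$ is complete, the tuples of sections that
satisfy the conditions of Theorem~\ref{thm:cox} form an open subset of
$\bigoplus_\rho H^0(X,\delta_\rho)$. So $\alpha$ is realised if and only if, for every
nonface $C$ of $Y$ and every cone $\tau$ of $X$, general sections $s_\rho$ with
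$\rho\in C$ have no common zero on the orbit of $\tau$. This means that
\eqref{eq:bkk} fails for the nonempty sets among the $A_\tau(\delta_\rho)$,
$\rho\in C$. By Lemma~\ref{lem:graver} this is a Presburger condition on $\alpha$,
which proves the first statement.

Now suppose that $Y$ is projective, with an ample class $H$, and that $\varphi$
realises $\alpha$. Then $\varphi$ is nonconstant if and only if $\alpha(H)\ne0$, and
it is finite if and only if $\alpha(H)$ is ample. Its image has dimension
$\dim W_0(\alpha(H))$. So being nonconstant, finite or dominant is again a Presburger
condition on $\alpha$, and existence is decidable.

Finally, suppose that $X$ and $Y$ both have dimension $n$. Then $\varphi$ has degree
$k>0$ if and only if $\alpha(H)^n=kH^n$. In that case the nef class $\alpha(H)$
corresponds to an $n$-dimensional lattice polytope of normalised volume $kH^n$, whose
edges have lattice length at most $kH^n$. So the degrees of $\alpha(H)$ on the
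invariant curves of $X$ lie between $0$ and $kH^n$. These degrees determine the class,
which leaves a finite computable list of candidates for $\alpha(H)$. For each candidate
with the correct self-intersection, we decide whether some realised $\alpha$ takes
that value on $H$.
\end{proof}

\end{document}
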